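\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\pto{\overset{\mathrm{p}}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\kk{\kappa}
\newcommand\sus{\chi}
\newcommand\susq{\widehat\chi}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cV{\mathcal V}
\newcommand\sss{\mathcal S}
\newcommand\bp{\mathfrak X}
\newcommand\dcut{\delta_{\square}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ett[1]{\boldsymbol1[#1]}
\newcommand\norm[1]{\|#1\|}
\newcommand\iid{i.i.d.\spacefactor=1000}

\begin{document}

\title[Convergence of the susceptibility]
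{A short proof of convergence of the susceptibility in
inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60C05}

\begin{abstract}
Janson and Riordan proved that the susceptibility of an inhomogeneous
random graph, with or without its largest component, converges under
suitable conditions to the corresponding mean for a branching process.
We give a short proof, based on the effect of deleting one edge. It
uses no duality, concentration inequalities or spectral theory. For
independent vertex types it also weakens their compactness assumption,
and we show by an example that this assumption cannot simply be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $G$ be a graph on $n$ vertices, with components
$\cC_1,\cC_2,\dots$ listed from the largest downwards. Its
\emph{susceptibility} and \emph{modified susceptibility} are
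\begin{equation}\label{sus}
 \sus(G):=\frac1n\sum_{i\ge1}|\cC_i|^2,
 \qquad
 \susq(G):=\frac1n\sum_{i\ge2}|\cC_i|^2 .
\end{equation}
The first is the average, over all vertices $u$, of the order of the
component $\cC(u)$ of $u$. The second leaves out the largest component,
and is the more informative of the two when that component is giant.

For the subcritical Erd\H os--R\'enyi graph, precise results on $\sus$
were obtained by Janson and Luczak~\cite{JL}; graphs with given degrees
were treated by Janson~\cite{Jdeg}. We are concerned with the
inhomogeneous random graphs of Bollob\'as, Janson and
Riordan~\cite{kernels,cutsub}. Such a graph $G_n$ is described by a
kernel $\kk$, and near a typical vertex it resembles a branching process
$\bp_\kk$. The natural candidates for the limits of \eqref{sus} are thus
\begin{equation}\label{susk}
 \sus(\kk):=\E|\bp_\kk|,
 \qquad
 \susq(\kk):=\E\bigl(|\bp_\kk|;\,|\bp_\kk|<\infty\bigr).
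\end{equation}
The main result of Janson and Riordan~\cite[Theorems 4.7--4.9]{JR} is
that these are indeed the limits in probability, both when the edge
probabilities are uniformly $O(1/n)$ and when the vertex types are \iid{}
For $\susq$ they assume that $\kk$ is irreducible and, in the \iid{}
case, that the integral operator $T_\kk$ is compact.

The difficulty is the upper bound, since $o(n)$ vertices in fairly large
components can dominate \eqref{sus}. For bounded kernels, the proof
in~\cite{JR} uses the spectral theory of $T_\kk$, the continuity of its
norm in the cut metric, and a duality theorem, proved in a separate
paper~\cite{dual}, that identifies the graph left when the giant
component is removed. For $\susq$ in the \iid{} case it uses the
distribution of types in the giant component, a stability theorem, an
exponential tail bound, and a perturbation of the dual operator.

Our aim is to replace all of this by one counting inequality,
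Lemma~\ref{Lcut}. The idea is as follows. Given a vertex $u$ whose
component has at least $K$ vertices, choose a connected set of $K$
vertices containing $u$. Every other vertex of $\cC(u)$ is reached
through an edge leaving this set. Delete that edge. If the edge
probabilities are at most $M/n$, this leads to an inequality of the form
\[
 \text{susceptibility}
 \ \le\ \text{truncated susceptibility}
 \ +\ 2M\cdot K\pi_K\cdot\text{susceptibility},
\]
where $\pi_K$ is the proportion of vertices in components of order at
least $K$. If the proposed limit is finite, then $K\pi_K$ is small for
large $K$, and the last term can be absorbed on the left. Deleting an
edge outside $\cC_1$ does not change $\cC_1$, so the same argument
applies with $\cC_1$ left out, and we never need to know the law of the
remaining graph.

The theorems are stated and proved in Section~\ref{Smain}. They include
the three theorems of~\cite{JR} in full, and Theorem~\ref{Tsup} has a
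weaker hypothesis than compactness. It is asked in~\cite{JR} whether any
such hypothesis is necessary; Section~\ref{Sex} shows that the answer is
yes. From the theory of these graphs we quote only the laws of large
numbers \eqref{nk} and \eqref{giant}, which are also the starting point
of~\cite{JR}.

\begin{remark}
Bounding a susceptibility in terms of itself, by cutting a path where it
leaves a finite set, is a classical device. It goes back to
Hammersley~\cite{Ham}, and to Simon~\cite{Simon} and Lieb~\cite{Lieb} for
spin systems; the form closest to ours is that of Duminil-Copin and
Tassion~\cite[Section 1.4]{DCT}, who use a fixed set and the BK
inequality. Here the set is random, and the BK inequality is replaced by
the familiar `finite energy' comparison of a graph with and without one
edge. The lower bound in Lemma~\ref{Ltest}(i) and the path count in
Theorem~\ref{Tiid} are the arguments of~\cite{JR}; both take only a few
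lines, and we include them.
\end{remark}

\section{Preliminaries}\label{Sprel}

Limits are as $n\to\infty$, and \emph{whp} means with probability tending
to $1$. We write $a\wedge b$ for the minimum and $\E(X;\cE)$ for
$\E(X\ett{\cE})$. For each $n$ we fix an ordering of the subsets of
$[n]=\{1,\dots,n\}$ and use it to break all ties, including those between
components of equal order.

\subsection{The random graph models}\label{SSmodels}

A \emph{kernel} on a probability space $(\sss,\mu)$ is a symmetric
integrable function $\kk:\sss^2\to[0,\infty)$. It is \emph{irreducible}
if there is no $S\subset\sss$ with $0<\mu(S)<1$ such that $\kk=0$ a.e.\
on $S\times(\sss\setminus S)$.

Let $A_n=(a_{ij})$ be a symmetric non-negative $n$-by-$n$ matrix, possibly
random. Given $A_n$, the graph $G(A_n)$ on $[n]$ has independent edges,
with probabilities $(a_{ij}/n)\wedge1$. Throughout we assume that
\begin{equation}\label{model}
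 G_n=G(A_n), \qquad \dcut(A_n,\kk)\pto0,
\end{equation}
where $\dcut$ is the cut metric; see~\cite{cutsub}. The definition of
$\dcut$ will play no role, as convergence is used only through
\eqref{nk} and \eqref{giant} below.

Two other models are special cases. In both, vertex $i$ has a \emph{type}
$x_i\in\sss$, and $a_{ij}=\kk_n(x_i,x_j)\wedge n$ for $i\ne j$.
\begin{itemize}
\item In the \emph{\iid{} case}, the types are independent with law
$\mu$, and $\kk_n=\kk$ (or, more generally, $\kk_n\to\kk$ in $L^1$). When
$\kk_n=\kk$ we denote the graph by $G(n,\kk)$.
\item In the model $G^{\cV}(n,\kk_n)$ of~\cite{kernels}, the types come
from a vertex space $\cV$, and $(\kk_n)$ is graphical on $\cV$ with limit
$\kk$.
\end{itemize}
That these satisfy \eqref{model} is shown in
\cite[Lemmas 1.6 and 1.7]{cutsub}. Generalized vertex spaces, where the
number of vertices is only asymptotically proportional to $n$, reduce to
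vertex spaces by conditioning and rescaling
\cite[Section 8.1]{kernels}. This reduction preserves the branching
process and uniform boundedness of the kernels, so they need no separate
treatment.

\subsection{The branching process}

In $\bp_\kk$, the root has a type with law $\mu$, and each individual of
type $x$ independently produces a Poisson process of children with
intensity $\kk(x,y)\dd\mu(y)$. Let $|\bp_\kk|\le\infty$ be the total
number of individuals, and define $\sus(\kk)$ and $\susq(\kk)$ by
\eqref{susk}. Put $T_\kk f(x):=\int\kk(x,y)f(y)\dd\mu(y)$. Generation
$\ell$ has expected size $\int T_\kk^\ell1\dd\mu$, so
\begin{equation}\label{gen}
 \sus(\kk)=\sum_{\ell\ge0}\int_\sss T_\kk^\ell1\dd\mu .
\end{equation}
Operator norms and compactness always refer to $L^2(\mu)$.

\subsection{Small components and the giant component}

Let $N_k(G)$ count the vertices of $G$ whose component has order $k$.
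Under \eqref{model}, for each fixed $k\ge1$,
\begin{equation}\label{nk}
 N_k(G_n)/n\pto\P(|\bp_\kk|=k),
\end{equation}
and if $\kk$ is irreducible, then
\begin{equation}\label{giant}
 |\cC_1(G_n)|/n\pto\P(|\bp_\kk|=\infty).
\end{equation}
These are Lemma 2.11 and Theorem 1.1 of~\cite{cutsub}, extended to random
matrices as in Remark 1.5 there. They do not by themselves imply
convergence of the susceptibility: both hold in Example~\ref{Ebad}.

\section{Deleting an edge}\label{Scut}

To treat $\sus$ and $\susq$ together, we fix one of two conventions for a
set $U=U(G)$ of vertices of a graph $G$ on $[n]$: either $U=[n]$ always,
or $U=[n]\setminus\cC_1(G)$ always. Write $c(u):=|\cC(u)|$, and set
\[
 X:=\frac1n\sum_{u\in U}c(u),
 \qquad
 X_L:=\frac1n\sum_{u\in U}\bigl(c(u)\wedge L\bigr),
 \qquad
 Y_{K,L}:=\frac1n\sum_{\substack{u\in U\\ c(u)\ge K}}
   \bigl(c(u)\wedge L\bigr).
\]
Thus $X=\sus(G)$ in the first convention and $X=\susq(G)$ in the second.
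For $W\subseteq[n]$, let $X^W:=n^{-1}\sum_{u\in U\cap W}c(u)$.

\begin{lemma}\label{Lmon}
Deleting an edge with its ends in $U$ leaves $U$ unchanged, and does not
increase $Y_{K,L}$.
\end{lemma}

\begin{proof}
The component containing the edge either keeps its vertex set or splits
into two strictly smaller components. Hence, if it was not $\cC_1$, then
$\cC_1$ is unchanged. Moreover, no $c(u)$ increases.
\end{proof}

In the next lemma, $G$ is a random graph on $[n]$ with independent edges,
where $xy$ has probability $p_{xy}$. Suppose that for each possible
outcome $G$ and each vertex $u$ we have specified a set $Q(u)=Q_G(u)$,
which is either empty or satisfies $u\in Q(u)\subseteq\cC(u)$. Put
\[
 D:=\frac1n\sum_{u\in U,\ Q(u)\ne\emptyset}\bigl(c(u)-|Q(u)|\bigr).
\]

\begin{lemma}\label{Lcut}
Let $n\ge2M$, let $W\subseteq[n]$ be fixed, and let
$\cE:=\{Y_{K,L}\le\eps\}$. Assume that
\begin{enumerate}
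\item[(i)] whenever $xy$ is an edge of $G$ with $x\in Q(u)$ and
$y\notin Q(u)$, we have $p_{xy}\le M/n$, $y\in W$ and
$Q_{G-xy}(u)=Q_G(u)$;
\item[(ii)] $\sum_{u\in U}|Q(u)|\le\alpha n$ on $\cE$, for a constant
$\alpha$.
\end{enumerate}
Then
\[
 \E(D;\cE)\le 2M\alpha\,\E(X^W;\cE).
\]
\end{lemma}

\begin{proof}
For an ordered pair $(x,y)$ of distinct vertices, let
\[
 f_{xy}(G):=\ett{\cE}\cdot\bigl|\{u\in U:x\in Q(u)\}\bigr|
   \cdot c(y)\,\ett{y\in U\cap W}.
\]
By (ii),
\begin{equation}\label{fsum}
 \sum_{x,y}f_{xy}(G)\le\alpha n^2X^W\ett{\cE}.
\end{equation}

Suppose that $\cE$ holds. The quantity $nD$ counts the pairs $(u,v)$ with
$u\in U$, $Q(u)\neq\emptyset$ and $v\in\cC(u)\setminus Q(u)$. Given such
a pair, take a path from $u$ to $v$; let $x$ be its last vertex in $Q(u)$
and $y$ the next vertex. By Lemma~\ref{Lmon} and (i), in the graph $G-xy$
the event $\cE$ still holds, $u\in U$, $x\in Q(u)$ and $y\in U\cap W$.
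Also, $v$ is still joined to $y$. Thus $(u,v)$ is among the pairs counted
by $f_{xy}(G-xy)$, and so
\begin{equation}\label{count}
 nD\,\ett{\cE}\le\sum_{x,y\,:\,p_{xy}\le M/n}
   \ett{xy\in G}\,f_{xy}(G-xy).
\end{equation}
By independence, if $p_{xy}\le M/n\le1/2$, then
\[
 \E\bigl(f_{xy}(G-xy);\,xy\in G\bigr)
 =\frac{p_{xy}}{1-p_{xy}}\E\bigl(f_{xy}(G);\,xy\notin G\bigr)
 \le\frac{2M}n\E f_{xy}(G).
\]
Now take expectations in \eqref{count} and use \eqref{fsum}.
\end{proof}

\section{Main results}\label{Smain}

From now on $X$, $X_L$ and $Y_{K,L}$ refer to the graph $G_n$ in
\eqref{model}. In the first convention let $\xi:=|\bp_\kk|$. In the
second, assume that $\kk$ is irreducible, and let $\xi$ be $|\bp_\kk|$
when this is finite and $0$ otherwise. In either case the goal is to show
that $X\pto s$, where $s:=\E\xi$.

By \eqref{nk} and \eqref{giant}, $|U|/n\pto\P(\xi\ge1)$. The number of
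$u\in U$ with $c(u)=k$ is within $k$ of $N_k(G_n)$, so after division by
$n$ it tends in probability to $\P(\xi=k)$. The summands in $X_L$ and
$Y_{K,L}$ are constant for large $c(u)$, and hence, for fixed $K\ge1$ and
$L$,
\begin{equation}\label{local}
 X_L\pto\E(\xi\wedge L),
 \qquad
 Y_{K,L}\pto\E(\xi\wedge L;\,\xi\ge K)\le\E(\xi;\,\xi\ge K).
\end{equation}
Since $X_L\le L$, we also have $\E X_L\to\E(\xi\wedge L)$.

\begin{lemma}\label{Ltest}
\textup{(i)} If $r<s$, then $X>r$ whp. In particular,
$\liminf\E X\ge s$, and $X\pto s$ if $s=\infty$.

\textup{(ii)} Let $s<\infty$. Suppose that for every $\delta\in(0,1)$
there are an $L$ and events $\cE_n$, holding whp, such that
\begin{equation}\label{test}
 \E(X-X_L;\cE_n)\le\delta\bigl(1+\E(X;\cE_n)\bigr)
\end{equation}
for all large $n$. Then $X\pto s$.
\end{lemma}

\begin{proof}
(i): Use $X\ge X_L$ and \eqref{local}, with $L$ so large that
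$\E(\xi\wedge L)>r$.

(ii): Let $d_n$ be the left-hand side of \eqref{test}, which is finite
because $X\le n$. We have $\E(X;\cE_n)\le d_n+\E X_L\le d_n+s+o(1)$, so
$\limsup d_n\le\delta(1+s)/(1-\delta)$. Given $\eta>0$, whp $\cE_n$ holds
and $X_L\le s+\eta$. By Markov's inequality,
\[
 \limsup\P(X>s+2\eta)\le\frac{\delta(1+s)}{(1-\delta)\eta}.
\]
Let $\delta\to0$ and combine with (i).
\end{proof}

\subsection{Bounded kernels}

The first theorem is \cite[Theorem 4.7]{JR}. By Section~\ref{SSmodels},
it covers $G^{\cV}(n,\kk_n)$ and the \iid{} case whenever the kernels
$\kk_n$ are uniformly bounded.

\begin{theorem}\label{Tbounded}
Let $G_n=G(A_n)$, where $\dcut(A_n,\kk)\pto0$ and the entries of all the
$A_n$ are at most a constant $M$. Then $\sus(G_n)\pto\sus(\kk)$. If $\kk$
is irreducible, then also $\susq(G_n)\pto\susq(\kk)$.
\end{theorem}

\begin{proof}
We prove both statements at once. By Lemma~\ref{Ltest}(i), we may assume
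that $s<\infty$. Given $\eps>0$, choose $K$ with
$\E(\xi;\,\xi\ge K)<\eps$. By \eqref{local}, the event
$\cE_n:=\{Y_{K,K}\le\eps\}$ holds whp.

Let $Q(u)$ be the first set of $K$ vertices that contains $u$ and induces
a connected subgraph; if $c(u)<K$, let $Q(u)$ be empty. Deleting an edge
that leaves $Q(u)$ keeps $Q(u)$ connected and creates no new connected
set, so it does not change $Q(u)$. Furthermore,
$\sum_{u\in U}|Q(u)|=nY_{K,K}$ and $D=X-X_K$. Apply Lemma~\ref{Lcut}
conditionally on $A_n$, with $W=[n]$ and $\alpha=\eps$, and then average
over $A_n$. For $n\ge2M$ this gives
\[
 \E(X-X_K;\cE_n)\le2M\eps\,\E(X;\cE_n).
\]
As $\eps$ is arbitrary, Lemma~\ref{Ltest}(ii) applies.
\end{proof}

\subsection{The \iid{} case}

For $\sus$ no condition on the kernel is needed
\cite[Theorem 4.8]{JR}.

\begin{theorem}\label{Tiid}
For every kernel $\kk$, we have $\sus(G(n,\kk))\pto\sus(\kk)$ and
$\E\sus(G(n,\kk))\to\sus(\kk)$.
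\end{theorem}

\begin{proof}
Take $U=[n]$. Then $nX$ is the number of ordered pairs of vertices joined
by a path, possibly of length $0$. There are at most $n^{\ell+1}$
sequences of $\ell+1$ distinct vertices, and each forms a path with
probability at most $n^{-\ell}\int T_\kk^\ell1\dd\mu$. Hence $\E X\le s$
by \eqref{gen}, and $\E X\to s$ by Lemma~\ref{Ltest}(i). If $s=\infty$,
the same lemma gives $X\pto s$. Otherwise
$\E(X-X_L)\to s-\E(\xi\wedge L)$, which is small for large $L$, so
\eqref{test} holds with $\cE_n$ the sure event.
\end{proof}

For $\susq$ we need some control of the large values of $\kk$. Write
$\kk_{>M}:=\kk\,\ett{\kk>M}$.

\begin{theorem}\label{Tsup}
Let $\kk$ be an irreducible kernel such that
\begin{equation}\label{heavy}
 \sus(\kk_{>M})<\infty\quad\text{for some }M<\infty.
\end{equation}
Then $\susq(G(n,\kk))\pto\susq(\kk)$.
\end{theorem}

This contains \cite[Theorem 4.9]{JR}, by the following lemma. Its proof
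is a domination argument of a kind familiar for positive operators; cf.\
Dodds and Fremlin~\cite{DF}.

\begin{lemma}\label{Lcompact}
If\/ $T_\kk$ is compact, then \eqref{heavy} holds.
\end{lemma}

\begin{proof}
Let $T_j$ be the operator with kernel $\kk_{>j}$. By \eqref{gen}, it
suffices to find $j$ with $\norm{T_j}<1$. If there is none, choose
$g_j\ge0$ with $\norm{g_j}_2\le1$ and $\norm{T_jg_j}_2\ge1/2$. Along a
subsequence $T_\kk g_j$ converges in $L^2$, so the functions
$(T_jg_j)^2\le(T_\kk g_j)^2$ are uniformly integrable. On the other hand,
\[
 \norm{T_jg_j}_1=\int g_j\,T_j1\dd\mu\le\norm{T_j1}_2\to0
\]
by dominated convergence, since $T_j1\to0$ a.e.\ and
$T_j1\le T_\kk1\in L^2$. Hence $\norm{T_jg_j}_2\to0$ along the
subsequence, a contradiction.
\end{proof}

To prove Theorem~\ref{Tsup}, we first reveal the edges on which $\kk>M$,
and then argue as for Theorem~\ref{Tbounded} without ever deleting one of
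them.

\begin{proof}[Proof of Theorem~\ref{Tsup}]
Let $G_n=G(n,\kk)$ and $U=[n]\setminus\cC_1$. Again we may assume that
$s<\infty$. Given $\eps>0$, choose $K$ with $\E(\xi;\,\xi\ge K)<\eps$.

Let $F_n$ be the spanning subgraph of $G_n$ formed by the edges $ij$ with
$\kk(x_i,x_j)>M$; it is a copy of $G(n,\kk_{>M})$. Call the vertex sets
of its components \emph{blocks}. Let $B$ be the union of the blocks with
more than $R$ vertices, and let $nt_n$ be the sum of the squares of their
sizes. By Theorem~\ref{Tiid} and \eqref{nk}, applied to $\kk_{>M}$,
\[
 t_n=\sus(F_n)-\sum_{k\le R}\frac{kN_k(F_n)}n
 \pto\E\bigl(|\bp_{\kk_{>M}}|;\,|\bp_{\kk_{>M}}|>R\bigr).
\]
By \eqref{heavy}, we can fix $R\ge K$ so that this limit is less than
$\eps/K$. Put $L:=2R$ and $\cE:=\{Y_{K,L}\le\eps\}$. Then
$\cE_n:=\cE\cap\{t_n\le\eps/K\}$ holds whp.

Let $n\ge2M$. Condition on the types and on $F_n$, and suppose that
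$t_n\le\eps/K$. The blocks and $B$ are now fixed, the edges are
independent, and each pair that is not an edge of $F_n$ has probability
at most $M/n$. With expectations taken under this conditioning, set
\[
 a:=\E(X;\cE),\qquad b:=\E(X^B;\cE),\qquad m:=2M.
\]

For $u\in B$, let $Q^*(u)$ be the block of $u$. For $u\notin B$, consider
the unions of blocks that contain $u$, have at most $L$ vertices and
induce a connected subgraph of $G_n$; the block of $u$ is one such. Let
$Q^*(u)$ be the largest of them. An edge leaving $Q^*(u)$ is not in
$F_n$, so it has probability at most $M/n$. As before, deleting it does
not change $Q^*(u)$.

We divide the vertices into three classes, and apply Lemma~\ref{Lcut} to
each, taking $Q(u)=Q^*(u)$ for $u$ in the class and $Q(u)=\emptyset$
otherwise. The class of $u$ is determined by $u$ and $Q^*(u)$, so it too
is unchanged by deleting an edge that leaves $Q^*(u)$. Write
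$D_1,D_2,D_3$ for the three values of $D$.

\emph{Class 1: $u\in B$.} Take $W=[n]$ and $\alpha=\eps/K\ge t_n$. Since
$X^B\le t_n+D_1$, the lemma gives
\[
 b\le(\eps/K)(1+ma).
\]

\emph{Class 2: $u\notin B$ and $|Q^*(u)|\ge K$.} Here $c(u)\ge K$ and
$|Q^*(u)|\le c(u)\wedge L$, so we may take $W=[n]$ and $\alpha=\eps$.
Thus
\[
 \E(D_2;\cE)\le m\eps a.
\]

\emph{Class 3: $u\notin B$ and $|Q^*(u)|<K$.} An edge leaving $Q^*(u)$
must end in $B$. Otherwise, adding the block at its far end would give a
larger connected union of blocks with at most $K+R\le L$ vertices. So we
may take $W=B$ and $\alpha=K$, and
\[
 \E(D_3;\cE)\le mKb.
\]

For $u\notin B$ we have $|Q^*(u)|\le c(u)\wedge L$, whence
$X-X_L\le X^B+D_2+D_3$. Consequently,
\begin{align*}
 \E(X-X_L;\cE)
 &\le m\eps a+(1+mK)b\\
 &\le m\eps a+(1+m)\eps(1+ma)
 \le(1+m)^2\eps\,(1+a).
\end{align*}
Averaging over the types and $F_n$ with $t_n\le\eps/K$ yields
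\eqref{test} with $\delta=(1+2M)^2\eps$. As $\eps$ is arbitrary,
Lemma~\ref{Ltest}(ii) completes the proof.
\end{proof}

\section{Examples}\label{Sex}

We finish with two examples concerning condition \eqref{heavy}. In both,
$\sss=\{1,2,\dots\}$ and $\mu\{i\}=2^{-i}$. The first shows that it is
strictly weaker than compactness, and the second that it cannot be
dropped.

\begin{example}
Let $\kk(i,j):=2+2^{i-1}\ett{i=j}$. Then $T_\kk$ is $\frac12I$ plus an
operator of rank one, so it is not compact. However, $\kk_{>4}(i,j)$
vanishes unless $i=j\ge3$, and in the corresponding branching process
every individual has at most $3/4$ children on average. Thus
$\sus(\kk_{>4})\le4$, and Theorem~\ref{Tsup} applies.
\end{example}

\begin{example}\label{Ebad}
Let $\kk(i,i):=2^{i+1}$, and $\kk(i,j):=8^{-\max(i,j)}$ for $i\ne j$.
This kernel is positive, hence irreducible. An individual has on average
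$2$ children of its own type and at most $3$ in all. In particular,
$\kk$ is integrable, and $\norm{T_\kk}\le3$ by Schur's test.

Let $q(j)$ be the extinction probability starting from type $j$. It is at
most the extinction probability for a single-type Poisson process with
mean $2$, which is less than $1/4$. Conditioned on extinction, $\bp_\kk$
is a branching process in which an individual of type $i$ has on average
$\kk(i,j)q(j)\mu\{j\}$ children of type $j$, and so at most $3/4$ in all.
Therefore $\susq(\kk)\le4$.

Given $n$, choose $i$ with $n^{1/3}\le2^i<2n^{1/3}$. The number $\nu$ of
vertices of type $i$ in $G(n,\kk)$ is $(1+\op(1))2^{-i}n$. These vertices
induce an Erd\H os--R\'enyi graph with edge probability
$2^{i+1}/n=(2+\op(1))/\nu$, which by~\cite{ER} whp has a component of
order at least $\nu/2\ge n^{2/3}/5$. The expected number of edges between
type $i$ and the other types is at most
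$2^{-i}8^{-i}n\le n^{-1/3}$. So whp this is a component of the whole
graph. It has $o(n)$ vertices, and by \eqref{giant} it is whp not the
largest one. Hence, whp,
\[
 \susq(G(n,\kk))\ge n^{1/3}/25,
\]
although $\susq(\kk)$ is finite. Thus compactness in
\cite[Theorem 4.9]{JR} cannot even be replaced by boundedness of $T_\kk$.
\end{example}

\end{document}
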